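# Exact threshold for phase separation and hidden vortices in rotating spin-orbit coupled spin-1 Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when a rotating ferromagnetic spin-1 condensate with one-dimensional spin-orbit coupling splits into spin domains and acquires hidden vortices. The results are proved for global minimizers of the three-component Gross-Pitaevskii energy, in the Thomas-Fermi limit of large cloud radius $R$. Without Rabi coupling, a first-order transition from a plane wave to two half-disk domains occurs at the rotation frequency $5/(2R^2)+O(R^{-3})$ in trap units. The leading term depends neither on the spin-orbit strength $\kappa$ nor on the spin interaction. The domain wall carries $2\kappa R/\pi$ circulation quanta, the angular momentum per atom is $8/15$ of this number, and the total density has no vortex core in the bulk. With a Rabi frequency $\Omega_R$, we bound the threshold from both sides. For $R^{-2}\ll\Omega\ll R^{-1}$, the domains and the vortex chain exist if and only if $\Omega_R<\kappa^2$.

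## I. INTRODUCTION

Raman lasers produce spin-orbit (SO) coupling in two-component and spin-1 Bose-Einstein condensates (BECs) [1,2]. The uniform spin-1 gas has stripe, plane-wave and zero-momentum phases [3]. Phase separation has been studied with SO coupling in quasi-one-dimensional traps [4], and without it by sharp-interface methods [5].

Rotation introduces vortices. Hidden vortices, first identified in a double well [6], carry angular momentum but show no density core. Radić *et al.* [7] found spatial separation and unusual vortex arrangements in two-component SO coupled BECs. For the ferromagnetic spin-1 gas, Li, Yu, Jiang and Liu [8] computed phase diagrams of separation and hidden vortices at one pair of interaction strengths. Banger *et al.* [9] later related computed vortex chains to single-particle double-well potentials. Analytical work includes Thomas-Fermi estimates for two SO coupled components [10], the asymptotics of rotating segregated mixtures [11], and existence and virial theorems for rotating SO coupled spin-1 BECs [12]. To our knowledge, the phase boundary, the domain shape and the vortex number have not been derived for the model of Ref. [8].

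Here we derive these quantities for a large cloud, without assuming a form for the ground state. Hidden vortices appear at a frequency of order $R^{-2}$, below the threshold of order $R^{-2}\ln R$ for an ordinary vortex [13]. We also correct one conclusion of Ref. [8]: when only the atom number is fixed, SO coupling without rotation does not separate the ground state.

Section II rewrites the energy and gives the basic estimates. Section III treats phase separation, Sec. IV treats the hidden vortices, and Sec. V summarizes the results and their limits.

## II. MODEL HAMILTONIAN AND METHOD

### A. Model

In trap units, the two-dimensional energy of Ref. [8] is

$$E=\int\Big[\psi^\dagger\big(h+\tfrac12r^2-\Omega L_z\big)\psi+\frac{\lambda_0}2|\psi|^4+\frac{\lambda_2}2|\psi^\dagger\mathbf F\psi|^2\Big],\qquad h=\tfrac12\mathbf p^2+\kappa p_xF_z+\Omega_RF_x. \tag{1}$$

Here $\mathbf F$ denotes the spin-1 matrices, $\kappa>0$, $\Omega_R\ge0$, $0\le\Omega<1$, $\lambda_2<0$ and $g=\lambda_0+\lambda_2>0$. A ground state is any minimizer with $\int|\psi|^2=1$. Minimizers exist by the direct method and are smooth. We use

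$$|\psi^\dagger\mathbf F\psi|^2=|\psi|^4-|A(\psi)|^2,\qquad A(\psi)=\psi_0^2-2\psi_1\psi_{-1}.$$

Let $R^2/2$ be the chemical potential of the nonrotating one-component BEC with coupling $g$, so that $R\simeq(4g/\pi)^{1/4}$. We set

$$\Psi=\sqrt{2g}\,\psi/R,\quad \rho=|\Psi|^2,\quad f=\Psi^\dagger F_z\Psi,\quad a=1-r^2/R^2,\quad a_\pm=\max(\pm a,0).$$

With the same scaling, the one-component ground state $\eta>0$ satisfies

$$\Delta\eta=R^2(w-a)\eta,\qquad w=\eta^2,\qquad \int w=\int\rho=2g/R^2. \tag{2}$$

We take $R\to\infty$ with $\kappa$, $\Omega_R$ and $\gamma=-\lambda_2/g$ fixed, and write

$$\omega=\Omega R^2,\qquad t=\Omega_R/\kappa^2,\qquad k=\kappa\sqrt{(1-t^2)_+}.$$

Throughout, $\omega=o(R)$ and $C$ denotes constants independent of $R$. A *bulk region* is a disk $\{a\ge\delta\}$ with fixed $\delta>0$. A quantity vanishes *in the mean* if the integral of its modulus is $o(R^2)$.

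### B. Sum of squares

Let $|e\rangle=(|1\rangle+|{-1}\rangle)/\sqrt2$. Then $1-F_z^2=|0\rangle\langle0|$, $1-F_y^2=|e\rangle\langle e|$ and $F_x=|0\rangle\langle e|+|e\rangle\langle0|$. With $[F_z,F_y]=-iF_x$, these give

$$h+\tfrac12\kappa^2(1+t^2)=\tfrac12\mathbf D^\dagger\!\cdot\mathbf D+\tfrac12|l\rangle\langle l|, \tag{3}$$

where $\mathbf D=(p_x+M,\,p_y)$, $M=\kappa(F_z+itF_y)$ and $|l\rangle=\kappa(|0\rangle+t|e\rangle)$. Related supersymmetric factorizations are known for spin 1/2 [14].

For the rest of this section, let $t<1$. Up to an $\Omega$-independent constant, $E=G/\int w$, where

$$G=\int(Q+W)-\Omega L,\qquad L=\int\Psi^\dagger L_z\Psi=\int(xJ_y-yJ_x+\kappa yf), \tag{4}$$

$$Q=\tfrac12|\mathbf D\Psi|^2+\tfrac12|\langle l|\Psi\rangle|^2,\qquad W=\frac{R^2}4\big[(\rho-a_+)^2+2a_-\rho+\gamma|A|^2\big]. \tag{5}$$

Here $\mathbf J=\operatorname{Re}\Psi^\dagger\mathbf D\Psi$ and $A=A(\Psi)$. The term $\kappa yf$ is the effective Zeeman gradient familiar from the single-particle problem [7,9].

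Put $\theta=\operatorname{artanh}t$ and make the nonunitary substitution $\Psi=B\Phi$, with $B=e^{-\theta F_x}e^{-ikxF_z}$. We have $M=ke^{-\theta F_x}F_ze^{\theta F_x}$ and $\langle l|=k\langle0|e^{\theta F_x}$. The form $A$ is invariant under complex spin rotations. Therefore

$$\mathbf D\Psi=B\,\mathbf p\Phi,\qquad\langle l|\Psi\rangle=k\Phi_0,\qquad A(\Psi)=A(\Phi),\qquad\|B^{\pm1}\|=e^\theta. \tag{6}$$

Moreover $B|{\pm1}\rangle=\cosh\theta\,e^{\mp ikx}\zeta_\pm$, with the unit spinors

$$\zeta_\pm=\tfrac12\big(1\pm k/\kappa,\,-\sqrt2\,t,\,1\mp k/\kappa\big)^T,\qquad M\zeta_\pm=\pm k\zeta_\pm. \tag{7}$$

Define $n_\pm=\cosh^2\theta\,|\Phi_{\pm1}|^2$ and $Z=\sqrt\rho\,|\Phi_0|+|A|$. Since $2|\Phi_1\Phi_{-1}|\le|A|+|\Phi_0|^2$,

$$\begin{gathered}\Psi\Psi^\dagger=\sum_\pm n_\pm\zeta_\pm\zeta_\pm^\dagger+O(Z),\qquad\rho=n_++n_-+O(Z),\\ \kappa f=k(n_+-n_-)+O(Z),\qquad\kappa|f|=k\rho+O(Z).\end{gathered} \tag{8}$$

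### C. Density estimates

Write $\mathcal W=\int W$. We use the Cauchy-Schwarz inequality for $r<2R$, and the term $a_-\rho$ with $|A|\le\rho$ for $r>2R$. This gives

$$\int\Big(1+\frac rR\Big)\big(|\rho-a_+|+|A|\big)\le C\Big(\sqrt{\mathcal W}+\frac{\mathcal W}{R^2}\Big),\qquad\int r^2\rho\le R^2\int\rho+2\mathcal W. \tag{9}$$

Let $W_0$ be $W$ without its $\gamma$ term. Integration by parts with Eq. (2) gives the Lassoued-Mironescu identity [15],

$$\int\big[\tfrac12|\nabla(\eta u)|^2+W_0(\eta u)\big]=S+\int\Big[\tfrac12w|\nabla u|^2+\frac{R^2}4w^2(|u|^2-1)^2\Big], \tag{10}$$

where $S$ is the value of the left side at $u=1$. The choice $\eta u=\min(\sqrt{a_+},R^{2/3}a_+)$ shows that $S\le C\ln R$. Equation (9) then gives $\int w=\pi R^2/2+O(\sqrt{\ln R})$.

We also need two pointwise bounds for large $R$:

$$w\ge a-3/R\ \text{ everywhere},\qquad|w-a|+|\nabla\eta|\le C/R\ \text{ in each bulk region}. \tag{11}$$

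For the first, take a unit disk centered at $\mathbf r_0$, with $r_0\le R$. Let $\varphi$ be its first Dirichlet eigenfunction, with $\varphi(\mathbf r_0)=1$ and eigenvalue $j^2<6$. Let $c$ be the largest number with $\eta\ge c\varphi$. At a contact point $\Delta\eta\ge-j^2\eta$, so $c^2\ge w\ge a-j^2/R^2$ there. Hence $w(\mathbf r_0)\ge c^2\ge a(\mathbf r_0)-3/R$.

For the second, the maximum principle gives $\eta\le1$. In a bulk region, $v=\eta-\sqrt a$ solves $\Delta v-R^2\eta(\eta+\sqrt a)v=O(R^{-2})$, and $\eta$ is bounded below. Comparison with exponential barriers gives $v=O(R^{-4})$ in any smaller bulk region. Then $\Delta v=O(R^{-2})$, and interior estimates give $\nabla v=O(R^{-2})$.

### D. Trial states and an energy bound

The plane wave $\eta e^{-ikx}\zeta_+$ has $G=S$. The second trial state is a wall, $\Psi=\eta u$, with

$$u=\frac{B\Phi_*}N,\qquad\Phi_*=\Big(\frac{1+\tanh ky}2,\frac{\operatorname{sech}ky}{\sqrt2},\frac{1-\tanh ky}2\Big)^T, \tag{12}$$

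$$N=|B\Phi_*|=\cosh\theta-\sinh\theta\operatorname{sech}ky\cos kx\ge e^{-\theta}.$$

At $t=0$ this is a wall with a spiraling transverse spin, similar to those of Ref. [16].

In units of $\tfrac12k^2\operatorname{sech}^2ky$, the $D_x$, $D_y$ and $\langle l|$ terms of $Q(u)$ are at most $e^{2\theta}\sinh^2\theta$, $e^{4\theta}/2$ and $e^{2\theta}/2$. Their sum is $(3e^{4\theta}+1)/4$, so

$$Q(u)\le\tfrac12\Lambda k^2\operatorname{sech}^2ky,\qquad\Lambda=e^{4\theta}=\Big(\frac{1+t}{1-t}\Big)^2.$$

Also $A(u)=0$, while $\mathbf J(u)$ and $\kappa f(u)-k\operatorname{sgn}y$ are $O(e^{-k|y|})$. Terms containing $\nabla\eta$ contribute $O(\sqrt{R\ln R})$. Using $\int a_+\,dx\le4R/3$ and $\int a_+|y|=8R^3/15$, we obtain

$$\min G\le\frac{8kR}{15}\Big(\frac{5\Lambda}2-\omega\Big)+o(R). \tag{13}$$

At $t=0$, Eq. (10) gives the wall energy exactly as $S+\int w(\tfrac12\kappa^2\operatorname{sech}^2\kappa y-\Omega\kappa y\tanh\kappa y)$. The bound on $S$ implies $\int[(w-a_+)^2+a_-w]\le CR^{-2}\ln R$. For bounded $\omega$, replacing $w$ by $a_+$ therefore costs $o(1)$, and the two trial states give

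$$\min G\le S-\frac{8\kappa R}{15}\Big(\omega-\frac52\Big)_++o(1)\qquad(t=0). \tag{14}$$

For any normalized state, Eqs. (4) and (8) give

$$G=\int(Q+W)+2k\Omega\int|y|\,n_{-\operatorname{sgn}y}-\frac{8k\omega R}{15}+\mathcal R,$$

$$|\mathcal R|\le C\Omega\int r\big(\sqrt{\rho Q}+|\rho-a_+|+|A|\big).$$

By Eq. (9), Young's inequality and $\Omega R\to0$, we have $|\mathcal R|\le\frac12\int(Q+W)+C(1+\omega^2)$. Comparison with Eq. (13) shows that every ground state satisfies

$$\int(Q+W)+\Omega\int|y|\,n_{-\operatorname{sgn}y}\le C(R+\omega^2). \tag{15}$$

## III. PHASE SEPARATION INDUCED BY SO COUPLING AND ROTATION

For a sign pattern $\sigma(\mathbf r)=\pm1$, define

$$d_\sigma=R^{-2}\int\Big(\|\Psi\Psi^\dagger-a_+\zeta_\sigma\zeta_\sigma^\dagger\|+|(\mathbf p+\sigma k\mathbf e_x)\Psi|^2\Big). \tag{16}$$

For $t\ge1$, both $\zeta_\pm$ are defined as $\zeta=\frac12(1,-\sqrt2,1)^T$. The ground states are in the *plane-wave phase* if $\min(d_{+1},d_{-1})\to0$. They are in the *separated phase* if $d_{\operatorname{sgn}y}\to0$, which describes two half disks with opposite magnetization and momentum.

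For $t<1$ these conditions have a simpler form. By Eqs. (9) and (15), $Q$, $Z$ and $\rho-a_+$ vanish in the mean. In addition, $|(M-\sigma k)\Psi|^2\le C(n_{-\sigma}+|\Phi_0|^2)$. Equation (8) thus gives $d_\sigma\to0$ whenever $n_{-\sigma}$, or equivalently $\kappa f-\sigma ka_+$, vanishes in the mean. It suffices to check this in each bulk region, because the fraction of atoms outside it is $O(\delta^2)+o(1)$.

### A. Zero Rabi frequency

Suppose first that $\Omega=\Omega_R=0$, and put $\Phi=\eta u$. Equations (6) and (10) give $G\ge S$. Equality requires a constant unit spinor $u$ with $u_0=A(u)=0$. For every $g,\gamma,\kappa>0$, the only ground states are therefore $\eta e^{\mp i\kappa x}|{\pm1}\rangle$, up to a phase. The separated profiles reported for this case in Ref. [8] cannot be global minimizers of Eq. (1) unless a further constraint, such as fixed magnetization, is imposed.

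With rotation there is a sharp transition.

**Theorem 1.** *Let $\Omega_R=0$, let $\omega$ be bounded, and let $E_0$ be the nonrotating ground-state energy. Then*

$$\min E=E_0-\frac{16\kappa}{15\pi R}\Big(\omega-\frac52\Big)_++O(R^{-2}). \tag{17}$$

*The ground states are in the plane-wave phase if $R(\omega-\frac52)\to-\infty$, and in the separated phase if $R(\omega-\frac52)\to+\infty$.*

The proof rests on two inequalities. The first compares the Zeeman gain with the wall cost for all domain shapes at once, by a calibration argument of max-flow type [17]. For $0<\delta<1$, set

$$\hat a=(a-\delta)_+,\qquad\hat R^2=(1-\delta)R^2,\qquad\mathbf z=\mathbf e_y-y\mathbf r/\hat R^2.$$

For $r<\hat R$, direct calculation gives

$$|\mathbf z|^2=1-y^2(2\hat R^2-r^2)/\hat R^4\le1,\qquad\nabla\cdot(\hat a\mathbf z)=-5y\hat a/\hat R^2.$$

Let $\Xi$ be locally Lipschitz with $|\Xi|\le1$. Integrating $\hat a\mathbf z\cdot\nabla\Xi$ by parts, we find

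$$T\ge\tfrac52|X|,\quad|X|\le\frac{8kR}{15},\qquad\text{where}\quad T=\frac k2\int\hat a|\nabla\Xi|,\quad X=\frac k{R^2}\int\hat a\,y\,\Xi. \tag{18}$$

The second inequality controls the spin gradient. For a spinor field $u$, write $q=|u|$, $\hat u=u/q$ and $s=\hat u^\dagger F_z\hat u$. Let $\nabla_\perp u$ be the part of $\nabla u$ orthogonal to $\hat u$ in $\mathbb C^3$. Then

$$|\nabla u|^2=|\nabla q|^2+|\operatorname{Im}\hat u^\dagger\nabla u|^2+|\nabla_\perp u|^2,\qquad q\nabla s=2\operatorname{Re}\,[(F_z-s)\hat u]^\dagger\nabla_\perp u.$$

The number $\tau=|(F_z-s)\hat u|\le1$ satisfies $\tau^2=(1-|\hat u_0|^2)|\hat u_0|^2+4|\hat u_1\hat u_{-1}|^2$. Since $2|\hat u_1\hat u_{-1}|\le|\hat u_0|^2+|A(\hat u)|$ and $|A(\hat u)|\le1$,

$$q|\nabla s|\le2\tau|\nabla_\perp u|,\qquad q^2\tau^2\le|u_0|^2+3|A(u)|. \tag{19}$$

*Proof of Theorem 1.* Take $u=\Phi/\eta$ and $\Xi=H(q)s$, with $H(q)=\min(1,4q^2)$. Then $|\Xi|\le1$, $|\nabla\Xi|\le C|\nabla u|$ and $|f-w\Xi|\le|\rho-w|$. As in the Modica-Mortola method [18], Eq. (19) and Young's inequality give

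$$\frac\kappa2|\nabla\Xi|\le\tfrac12|\nabla_\perp u|^2+\tfrac12|\nabla q|^2+\frac{\kappa^2H^2\tau^2}{2q^2}+\frac{\kappa^2H'^2}8.$$

Because $|H^2/q^2-q^2|+H'^2\le C|1-q^2|$, it follows that

$$\frac\kappa2w|\nabla\Xi|\le\frac w2\big(|\nabla_\perp u|^2+|\nabla q|^2+\kappa^2|u_0|^2\big)+C\big(|\rho-w|+|A|\big). \tag{20}$$

Introduce the nonnegative energy density

$$\mathcal E=w\Big(\tfrac12|\nabla u|^2-\tfrac14|\operatorname{Im}\hat u^\dagger\nabla u|^2+\tfrac12\kappa^2|u_0|^2\Big)+\frac{R^2}4\big[(\rho-w)^2+\gamma|A|^2\big].$$

Its last bracket absorbs the last term of Eq. (20), up to a constant $C_1/R^2$. Thus

$$\Sigma=\mathcal E-\frac\kappa2w|\nabla\Xi|+\frac{C_1}{R^2}\ge0. \tag{21}$$

The current obeys $\Omega r|\mathbf J|\le\frac14w|\operatorname{Im}\hat u^\dagger\nabla u|^2+\Omega^2r^2\rho$, and $\Omega^2\int r^2\rho\le C$. By Eq. (10),

$$G-S\ge\int\mathcal E-\Omega\kappa\int yf-C.$$

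Choose $\delta=3/R$, so that $\hat a\le w$ by Eq. (11). Equations (9) and (15) give $\Omega\kappa\int yf=\omega X+O(1)$. Integrating Eq. (21) over $r<R$ now yields

$$G-S\ge\int_{r<R}\Sigma+T-\omega X-C. \tag{22}$$

By Eq. (18), $T-\omega X\ge-\frac{8\kappa R}{15}(\omega-\frac52)_+$. This matches Eq. (14) up to a constant, and division by $\int w$ proves Eq. (17). The same comparison gives

$$\int_{r<R}\Sigma\le C. \tag{23}$$

If $R(\omega-\frac52)\to-\infty$, Eqs. (14), (18) and (22) give $(1-2\omega/5)T\le C$, so $T=o(R)$. By the Poincaré inequality, $\Xi$ approaches a constant in the mean in each bulk region, and so does $f/a$. The last relation in Eq. (8) forces the modulus of this constant to tend to 1. This is the plane-wave phase.

If $R(\omega-\frac52)\to+\infty$, the same equations give $(\omega-\frac52)(\frac{8\kappa R}{15}-X)\le C$. Hence $\int\hat a|y|(1-\Xi\operatorname{sgn}y)=o(R^3)$, and $f-a\operatorname{sgn}y$ vanishes in the mean in each bulk region. This is the separated phase. ∎

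### B. Nonzero Rabi frequency

The two minima of the single-particle dispersion merge at $t=1$ (see Ref. [3]). The same value limits phase separation in the rotating interacting cloud.

**Theorem 2.** *For $0\le t<1$:*

*(a) If $\omega<5/(2\Lambda)$ is fixed, the ground states are in the plane-wave phase.*

*(b) If $\omega>5\Lambda/2$ is fixed, they have a macroscopic spin dipole, which excludes the plane-wave phase:*

$$\kappa\langle yF_z\rangle\ge\frac{16kR}{15\pi}\Big(1-\frac{5\Lambda}{2\omega}\Big)-o(R).$$

*(c) If $1\ll\omega\ll R$, they are in the separated phase.*

*For $t\ge1$ and any $\omega=o(R)$, the ground states are in the plane-wave phase with $k=0$. They are then miscible, with $f$ vanishing in the mean.*

*Proof.* (a) Fix $\delta>0$ and apply Eq. (19) to $u=\Phi$. With Eq. (6),

$$\frac k2\rho|\nabla s|\le\frac{e^{2\theta}}2\big(|\nabla\Phi|^2+k^2|\Phi_0|^2\big)+C|A|\le\Lambda Q+C|A|.$$

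Let $\Xi=H(|\Phi|)s$, where now $H$ is a Lipschitz cutoff that vanishes near zero and equals 1 for $|\Phi|^2\ge e^{-2\theta}\delta/2$. In the region $a\ge\delta$, $H\ne1$ implies $|\rho-a|\ge\delta/2$. Therefore

$$\hat a|\nabla\Xi|\le\rho|\nabla s|+C_\delta|\rho-a||\nabla\Phi|.$$

By Eq. (15), the last term has a bounded integral over this region. By Eq. (9), $\int|A|=O(\sqrt R)$. Hence $T\le\Lambda\int Q+O(\sqrt R)$.

Equation (8) gives $\kappa f=k\rho s+O(Z)$. Equations (9) and (15) then give $\Omega L\le\omega X+C\delta R+O(\sqrt R)$, with $C$ independent of $\delta$. Since $G\le S$, Eq. (18) implies

$$(1/\Lambda-2\omega/5)\,T\le C\delta R+O(\sqrt R).$$

In any fixed bulk region, the Poincaré inequality now bounds the average distance of $\kappa f/(ka)$ from a constant by $C\delta+o(1)$. Let $R\to\infty$ and then $\delta\to0$. Equation (8) again fixes the modulus of the constant at 1.

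(b) The current contributes $O(\sqrt R)$ to $\Omega L$, so $G\ge-\Omega\kappa\int yf-O(\sqrt R)$. Combine this with Eq. (13) and divide by $\Omega\int w$.

(c) Equation (15) gives $\int|y|n_{-\operatorname{sgn}y}\le CR^3(1/\omega+\omega/R)=o(R^3)$. A strip $|y|<\delta R$ holds a fraction $O(\delta)+o(1)$ of the atoms. Thus $n_{-\operatorname{sgn}y}$ vanishes in the mean.

For $t\ge1$, put $b=\kappa t$ and write

$$h+\Omega_R=\tfrac12(1-t^{-1})p_x^2+\tfrac12p_y^2+t^{-1}\big[\tfrac12p_x^2+bp_xF_z+b^2F_x+b^2\big].$$

Apply Eq. (3) to the bracket, with $(\kappa,t)$ replaced by $(b,1)$. Up to a constant, $G=\int(Q'+W)-\Omega L$, where

$$2Q'=(1-t^{-1})|p_x\Psi|^2+|p_y\Psi|^2+t^{-1}\big|[p_x+b(F_z+iF_y)]\Psi\big|^2+\Omega_R|\Psi_0+\langle e|\Psi\rangle|^2.$$

The trial state $\eta\zeta$ has $G=S$. Since $|\mathbf p\Psi|^2\le C(Q'+\rho)$, Eq. (9) gives $\Omega|L|\le\frac12\int(Q'+W)+o(R^2)$. Hence $Q'$ and $W$ vanish in the mean. The identity

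$$A=(\Psi_0-\langle e|\Psi\rangle)(\Psi_0+\langle e|\Psi\rangle)+\tfrac12(\Psi_1-\Psi_{-1})^2$$

then shows that the density orthogonal to $\zeta$ vanishes in the mean. So does $|\mathbf p\Psi|^2$, because $(F_z+iF_y)\zeta=0$. ∎

## IV. HIDDEN VORTICES INDUCED BY SO COUPLING AND ROTATION

### A. Number and angular momentum

Let $\varphi$ be either the whole spinor $\Psi$ or one component $\Psi_m$. For an amplitude resolution $\epsilon>0$ and a smooth weight $\chi$ compactly supported in the open unit disk, define

$$\mathbf v=\frac{\operatorname{Im}\varphi^\dagger\nabla\varphi}{\max(|\varphi|^2,\epsilon^2)},\qquad\mathcal N[\chi]=\frac1{2\pi}\int\chi(\mathbf r/R)\operatorname{curl}\mathbf v. \tag{24}$$

For the whole spinor, $\mathcal N$ counts quanta of canonical circulation, including those of coreless vortices.

For a component, it counts phase singularities. On any loop where $|\Psi_m|\ge\epsilon$, the circulation of $\mathbf v$ is $2\pi$ times the winding number. Also, $\operatorname{curl}\mathbf v$ equals $2\epsilon^{-2}$ times the Jacobian of $\Psi_m$ where $|\Psi_m|<\epsilon$, and vanishes elsewhere. By the area formula, $\mathcal N$ is the weighted, signed number of zeros of $\Psi_m-c$, averaged over complex $|c|<\epsilon$.

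**Theorem 3.** *In the separated phase, for each $\chi$ and each sufficiently small fixed $\epsilon$,*

$$\mathcal N[\chi]=\frac{kR}\pi\int_{-1}^1\chi(\xi,0)\,d\xi+o(R),\qquad\langle L_z\rangle=\frac{16kR}{15\pi}+o(R). \tag{25}$$

*The count holds for the whole spinor and, if $0<t<1$, for each of the three components. In the plane-wave phase, the same quantities are $o(R)$.*

*Proof.* If $0<t<1$, all entries of $\zeta_\pm$ are nonzero. In each stated case we can therefore choose $\epsilon$ below the limiting amplitude of $\varphi$ on the support of $\chi$. Equation (16) then shows that $|\varphi|>\epsilon$ there, except on a set of area $o(R^2)$. We also have

$$\Big|\mathbf v+\frac{\sigma k|\varphi|^2\,\mathbf e_x}{\max(|\varphi|^2,\epsilon^2)}\Big|\le\epsilon^{-1}|(\mathbf p+\sigma k\mathbf e_x)\Psi|.$$

Hence $\mathbf v+\sigma k\mathbf e_x$ vanishes in the mean on the support. Integration by parts in Eq. (24) gives the count, since the curl of $-\sigma k\mathbf e_x$ is $2k\delta(y)$ for $\sigma=\operatorname{sgn}y$ and zero for constant $\sigma$.

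Equations (9) and (16) similarly give $L=k\int\sigma ya_++o(R^3)$. Division by $\int w\simeq\pi R^2/2$ completes the proof. ∎

On the scale of the cloud, the vortices form a uniform chain along $y=0$. To leading order, their number $N_h$ and the angular momentum per atom are

$$N_h=\frac{2R}\pi\sqrt{\kappa^2-\frac{\Omega_R^2}{\kappa^2}},\qquad\langle L_z\rangle=\frac8{15}N_h. \tag{26}$$

Neither depends on $\Omega$ within the separated phase. The factor $8/15$ replaces the $1/2$ of the Feynman rule used for hidden vortices in Ref. [6].

### B. Absence of density cores

We now show that these vortices are hidden, in the sense that they are invisible in the total density.

**Theorem 4.** *Fix a bulk region.*

*(a) If $\Omega_R=0$ and $\omega$ is bounded, then $\rho-a\to0$ uniformly in this region.*

*(b) Let $t<1$ and $\omega=O(\sqrt R)$. For each $\beta>0$, the points of this region with $|\rho-a|>\beta$ can be covered by $o(R)$ disks of radius 2. Removing their unit neighborhood from Eq. (24), by a cutoff of unit width, changes $\mathcal N$ by only $o(R)$.*

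*Proof.* In both cases $\int(Q+W)\le CR$. We first prove a local statement:

(∗) If the integral of $Q+W$ over the unit disk about a bulk point $\mathbf r_0=\mathbf r_0(R)$ stays bounded, then $\rho(\mathbf r_0)-a(\mathbf r_0)\to0$.

Multiplying the Euler-Lagrange equation of $G$ by $\Psi^\dagger$ shows that its Lagrange multiplier $\mu$ satisfies

$$\mu\int\rho=\int Q-\Omega L+\frac{R^2}2\int\big[(\rho-a)\rho+\gamma|A|^2\big].$$

By Eq. (9), $\mu=O(\sqrt R)$. Take any subsequence along which $a(\mathbf r_0)\to a_0$, and set $U_R(\mathbf r')=\Psi(\mathbf r_0+\mathbf r'/R)$. In the rescaled equation, the coefficients of the SO, Rabi, rotation and $\mu$ terms tend to zero locally uniformly.

The Dirichlet integral is scale invariant, so $U_R$ is bounded in $H^1_{\rm loc}$ and hence in every $L^p_{\rm loc}$ with $p<\infty$. The nonlinearity is cubic, so elliptic estimates give a further subsequence converging in $C^1_{\rm loc}$. The limit $U$ solves, on the whole plane, the Euler-Lagrange equation of

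$$\int\big[\tfrac12|\nabla U|^2+V(U)\big],\qquad V=\tfrac14\big[(|U|^2-a_0)^2+\gamma|A(U)|^2\big].$$

This integral is finite by Fatou's lemma. As in Ginzburg-Landau theory [19], we use the Pohozaev identity

$$2\int_{r'<b}V=b\oint_{r'=b}\big(V+\tfrac12|\partial_{\rm tan}U|^2-\tfrac12|\partial_{r'}U|^2\big).$$

Finite energy makes the right side tend to zero along some sequence of radii $b\to\infty$. Thus $V\equiv0$ and $|U(0)|^2=a_0$, which proves (∗).

(a) Since $|\nabla\Xi|\le C|\nabla u|$ and $\mathcal E\ge\frac14w|\nabla u|^2$, Eq. (21) gives $\Sigma\ge\frac12\mathcal E-C$. By Eq. (23), the integral of $\mathcal E$ over every unit disk in the bulk is bounded, uniformly in its center. Equation (11) gives $Q+W\le C(\mathcal E+1)$ there. Statement (∗) therefore applies to every sequence of bulk points.

(b) Let $\mathcal B$ be the set of bulk points with $|\rho-a|>\beta$, and fix $K$. By (∗), for large $R$ each unit disk centered in $\mathcal B$ has $\int(Q+W)>K$. A maximal disjoint family of such disks has at most $CR/K$ members, and the doubled disks cover $\mathcal B$. Since $K$ is arbitrary, their number is $o(R)$.

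The cutoff $\phi=\min\{1,(2-\operatorname{dist}(\mathbf r,\mathcal B))_+\}$ thus has support of area $o(R)$. Using $|\mathbf v|\le C(\sqrt Q+\sqrt\rho)$, Eq. (9) and the Cauchy-Schwarz inequality,

$$\Big|\int\chi\phi\operatorname{curl}\mathbf v\Big|\le C\int_{\operatorname{supp}\phi}|\mathbf v|=o(R).\qquad∎$$

The trial state (12) illustrates how every component can wind while the total density stays smooth. For $0<t<1$, its $m=\pm1$ component has double zeros at $x\in(2\pi/k)\mathbb Z$, $y=\mp k^{-1}\ln\coth(\theta/2)$. Its $m=0$ component has simple zeros on both rows, and the three components never vanish together. As $\Omega_R\to0$, the zeros recede into regions where the corresponding component is almost empty. This is consistent with the observation [8] that Rabi coupling makes the cores visible in the component densities. We do not claim these exact positions for the minimizer.

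## V. CONCLUSION

For a large ferromagnetic spin-1 BEC with SO coupling and no Rabi term, phase separation and hidden vortices set in together. In physical units the threshold is

$$\Omega_c\simeq\frac{5\hbar}{2mR_{\rm TF}^2},$$

where $m$ is the atomic mass and $R_{\rm TF}$ the cloud radius. Across it, the ground state changes from a plane wave to two half disks divided by a coreless vortex chain. Equation (26) gives the vortex number and the angular momentum. For $0<\Omega_R<\kappa^2$, the onset of separation lies between $\Omega_c/\Lambda$ and $\Lambda\Omega_c$. For $\Omega_R\ge\kappa^2$, there is no separation at any $\Omega\ll R^{-1}$.

The theorems are asymptotic. For the couplings $\lambda_0=7500$, $\lambda_2=-75$ of Ref. [8], one has $R^2\simeq97$, and the formulas give $\Omega_c\simeq0.026$ and, at $\kappa=0.5$, $N_h\simeq3$. These values are only indicative, because the spin-interaction scale $\gamma R^2$ is then about 1. The exact onset for $0<\Omega_R<\kappa^2$ remains open, as does the analysis of the vortex-antivortex pairs seen at faster rotation.
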